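\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\subjclass[2020]{Primary 46B03, 46B20; Secondary 52A07}
\keywords{Renorming, ALUR norm, LUR norm, G\^ateaux smooth norm,
strongly exposed point}

\title[Smooth ALUR norms which are not LUR]{A short construction of
G\^ateaux smooth ALUR norms which are not locally uniformly rotund}
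\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of C.A.~De~Bernardi and J.~Somaglia:
every infinite-dimensional separable Banach space can be renormed to be
average locally uniformly rotund and G\^ateaux smooth without being locally
uniformly rotund. The new unit ball is defined by a single inequality, and
all points of its boundary are strongly exposed.
\end{abstract}

\maketitle

\section{Introduction}

Renorming theory distinguishes several degrees of rotundity of a unit ball;
see the monographs \cite{DGZ,GMZ}. If a norm is \emph{locally uniformly
rotund} (LUR), then every supporting functional of its unit ball is strongly
exposing. This forces all points of the unit sphere to be denting, that is,
the norm is \emph{average locally uniformly rotund} (ALUR). An ALUR norm is,
in particular, \emph{rotund}.

One may ask whether smoothness closes the gaps between these properties.
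A.J.~Guirao, V.~Montesinos, and V.~Zizler raised the following question
\cite[p.~495, Problem~5]{GMZ}.

\begin{problem}\label{p: GMZ}
Is there, on each infinite-dimensional separable Banach space, an equivalent
rotund G\^ateaux smooth norm that fails to be LUR?
\end{problem}

\noindent C.A.~De~Bernardi and J.~Somaglia \cite{DS} answered it by proving
a stronger statement.

\begin{mainth}[De Bernardi and Somaglia]\label{th: A}
On every infinite-dimensional separable Banach space there is an equivalent
norm which is ALUR (hence rotund) and G\^ateaux smooth, but not LUR.
\end{mainth}

Their proof adapts an LUR norm to a specially normalized Markushevich basis,
takes the convex hull of its ball with a compact ellipsoid, and renorms once
more to remove segments from the sphere. Property ALUR is then deduced from
rotundity and the Kadec property by a theorem of S.~Troyanski \cite{Tro}.
Another solution of Problem~\ref{p: GMZ} was given by De~Bernardi, A.~Preti,
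and Somaglia \cite{DPS}, and related norms were constructed by S.~Draga and
T.~Kania \cite{DK}. The norms in these two papers are not midpoint locally
uniformly rotund, hence not ALUR, so they do not yield Theorem~\ref{th: A}.

The aim of this note is a simpler proof of Theorem~\ref{th: A}. As in
\cite{DS}, the starting point is a classical LUR G\^ateaux smooth norm.
We trim its ball along a sequence of slabs, whose defining functionals
converge pointwise to the supporting functional at a fixed unit vector $e$.
The $n$-th slab has a wall passing close to $e$ and close to a unit vector
far from $e$, and this destroys local uniform rotundity. Near any point of
the ball other than $\pm e$ only finitely many slabs matter, and this
preserves the other properties. No Markushevich basis, compact operator, or
characterization of ALUR norms is needed. We also obtain more than ALUR:
each point of the new sphere is strongly exposed by its supporting
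functional, a property that \cite{DS} establishes for reflexive spaces.

The tools we combine are known. Weak$^*$ null sequences of norm-one
functionals were used by J.M.~Borwein and M.~Fabian \cite{BF} to separate
G\^ateaux from Fr\'echet differentiability, and by A.~Quilis \cite{Q} to
modify a ball at infinitely many places in a locally finite way; see also
\cite{HQ}. Defining a ball as a sublevel set of a locally finite sum of
convex functions is the standard way to produce smooth norms on $c_0$
(see \cite[Chapter~V]{DGZ}).

The note is organized as follows. Section~\ref{sec: notation} fixes the
terminology and recalls the classical facts we use.
Section~\ref{sec: main} contains the construction and the proof of
Theorem~\ref{th: A} (see Theorem~\ref{th: main}). In
Section~\ref{sec: nonseparable} we show that the same proof works in every
infinite-dimensional Banach space with an LUR G\^ateaux smooth norm.

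\section{Notations and preliminaries}\label{sec: notation}

Banach spaces are assumed to be real and infinite-dimensional. For a Banach
space $(X,\|\cdot\|)$ we write $B_X$, $U_X$, and $S_X$ for its closed unit
ball, open unit ball, and unit sphere. For $x,y\in X$ we put
\[
Q(x,y)=2\|x\|^2+2\|y\|^2-\|x+y\|^2\geq0.
\]

\begin{definition}
Let $D$ be the closed unit ball of an equivalent norm on $X$, let
$x\in\partial D$, and let $f\in X^*$.
\begin{itemize}
\item $f$ \emph{supports} $D$ at $x$ if $f(x)=1=\sup f(D)$.
\item $f$ \emph{strongly exposes} $D$ at $x$ if it supports $D$ at $x$ and
every sequence $\{x_k\}_k\subset D$ with $f(x_k)\to1$ converges to $x$.
\item $x$ is a \emph{denting point} of $D$ if it belongs to sets of the form
$\{y\in D;\ g(y)>\alpha\}$, with $g\in X^*$ and $\alpha\in\R$, of arbitrarily
small diameter.
\item The norm is \emph{ALUR} if all points of $\partial D$ are denting, and
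\emph{rotund} if all of them are extreme points of $D$.
\end{itemize}
The norm $\|\cdot\|$ is \emph{LUR} (respectively, \emph{WLUR}) if, for every
$x\in X$, the condition $Q(x,x_k)\to0$ implies that $x_k\to x$ in norm
(respectively, weakly).
\end{definition}

This is the definition of ALUR adopted in \cite{DS}. Directly from the
definitions, strongly exposed points are both denting and extreme. If
$\|\cdot\|$ is LUR and $f$ supports $B_X$ at $x$, then $f$ strongly exposes
$B_X$ at $x$, because $Q(x,y)\leq4-(1+f(y))^2$ for $y\in B_X$.

We use \v Smulyan's criteria \cite[Section~I.1]{DGZ}. A norm is G\^ateaux
smooth if and only if its ball has exactly one supporting functional at each
boundary point. The dual norm is Fr\'echet differentiable at every functional
that strongly exposes the ball. The only renorming theorem needed for
Theorem~\ref{th: A} is the following classical one
(see \cite[Theorem~8.2]{FHHMZ}).

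\begin{theorem}\label{th: classical}
Every separable Banach space has an equivalent norm which is both LUR and
G\^ateaux smooth.
\end{theorem}

\section{Main results}\label{sec: main}

In this section $X$ is a separable Banach space. By
Theorem~\ref{th: classical} we may assume that its norm $\|\cdot\|$ is LUR and
G\^ateaux smooth. Fix $e\in S_X$, let $e^*$ be the functional supporting $B_X$
at $e$, and put $H=\ker e^*$.

\begin{lemma}\label{l: functionals}
There are sequences $\{g_n\}_n\subset3B_{X^*}$ and $\{y_n\}_n\subset S_H$
such that:
\begin{enumerate}
\item $g_n(x)\to e^*(x)$ for every $x\in X$;
\item $g_n(e)=g_n(y_n)=1$ and $|g_m(y_n)|\leq1$ for all $m,n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose subspaces $E_1\subset E_2\subset\cdots$ of $H$ with $\dim E_n=n$ and
with dense union. A norm-one functional on $E_{n+1}$ with kernel $E_n$ takes
the value $1$ at some unit vector $y_n$. Extend it to $f_n\in S_{H^*}$ by the
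Hahn--Banach theorem. Then $f_n\to0$ pointwise on $H$, and the functionals
\[
g_n(x)=e^*(x)+f_n\bigl(x-e^*(x)e\bigr),\qquad x\in X,
\]
have the required properties.
\end{proof}

For $n\in\N$, let $\phi_n(t)=\bigl(\max\{0,\,n|t|-n-1\}\bigr)^2$. This is an
even convex $C^1$ function on $\R$, which vanishes for $|t|\leq1+\frac1n$ and
exceeds $1$ for $|t|>1+\frac2n$. Define
\begin{equation}\label{eq: ball}
F(x)=\|x\|^2+\sum_{n=1}^\infty\phi_n\bigl(g_n(x)\bigr),
\qquad D=\{x\in X;\ F(x)\leq1\}.
\end{equation}
The function $F\colon X\to[0,\infty]$ is even, convex, and lower
semicontinuous, so $D$ is symmetric, convex, and closed. By the choice of
$\phi_n$,
\begin{equation}\label{eq: inclusions}
B_X\cap\bigcap_n\bigl\{|g_n|\leq1+\tfrac1n\bigr\}
\ \subset\ D\ \subset\
B_X\cap\bigcap_n\bigl\{|g_n|\leq1+\tfrac2n\bigr\}.
\end{equation}
In particular $\frac13B_X\subset D\subset B_X$, so $D$ is the closed unit ball
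of an equivalent norm $|\cdot|$. By \eqref{eq: inclusions} and
Lemma~\ref{l: functionals}(ii), the points $e$ and $y_n$ lie in $D\cap S_X$,
and therefore $|e|=|y_n|=1$. The symbols $B_X$, $U_X$, $S_X$, and $Q$ will
continue to refer to $\|\cdot\|$.

We examine the boundary of $D$ first away from $\pm e$, and then at $e$.

\begin{proposition}\label{prop: generic}
Let $x\in\partial D\setminus\{\pm e\}$. Then only one functional supports $D$
at $x$, and it strongly exposes $D$ at $x$.
\end{proposition}

\begin{proof}
Since $x\in B_X\setminus\{\pm e\}$ and $e^*$ strongly exposes $B_X$ at $e$, we
have $|e^*(x)|<1$. By Lemma~\ref{l: functionals}, there are $\delta>0$ and
$N\in\N$ such that $|g_n(x)|\leq1-3\delta$ for $n>N$. Hence the terms with
$n>N$ of the series in \eqref{eq: ball} vanish on $x+\delta B_X$, and $F$ is
continuous and G\^ateaux differentiable at $x$. As $x\in\partial D$,
continuity gives $F(x)=1$. Put $u=F'(x)\in X^*$. By convexity,
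$u(x)\geq F(x)-F(0)=1$.

Let $f$ support $D$ at $x$. If $u(v)<0$, then $x+tv\in D$ for small $t>0$, and
so $f(v)\leq0$. By continuity $f\leq0$ on $\ker u$, hence $f$ vanishes on
$\ker u$. Thus $f=u/u(x)$, which proves uniqueness.

Now let $y\in D$. The convexity of $F$, and that of the series in
\eqref{eq: ball}, give
\[
1+\frac{u(y-x)}2\leq F\Bigl(\frac{x+y}2\Bigr)
\leq\frac{F(x)+F(y)}2-\frac{Q(x,y)}4\leq1-\frac{Q(x,y)}4.
\]
Therefore $Q(x,y)\leq2u(x-y)=2u(x)\bigl(1-f(y)\bigr)$. Since $\|\cdot\|$ is
LUR, $f$ strongly exposes $D$ at $x$.
\end{proof}

\begin{proposition}\label{prop: pole}
The only functional supporting $D$ at $e$ is $e^*$, and it strongly exposes
$D$ at $e$.
\end{proposition}

\begin{proof}
The second assertion holds because $e\in D\subset B_X$ and $e^*$ strongly
exposes $B_X$ at $e$.

Let $f$ support $D$ at $e$, and let $y\in U_X$. By
Lemma~\ref{l: functionals}(i), there is $N\in\N$ such that $|g_n(y)|\leq1$ for
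$n>N$. Put $t=\frac1{2N}$ and $z=(1-t)e+ty\in B_X$. For $n>N$ we have
$|g_n(z)|\leq1$, while for $n\leq N$ we have
\[
|g_n(z)|\leq(1-t)+3t=1+\tfrac1N\leq1+\tfrac1n.
\]
So $z\in D$ by \eqref{eq: inclusions}. Hence $f(z)\leq1=f(e)$, that is,
$f(y)\leq1$. Since $y\in U_X$ was arbitrary, $f$ supports $B_X$ at $e$, and
the G\^ateaux smoothness of $\|\cdot\|$ gives $f=e^*$.
\end{proof}

Theorem~\ref{th: A} is contained in the next result.

\begin{theorem}\label{th: main}
The equivalent norm $|\cdot|$ has the following properties:
\begin{enumerate}
\item it is G\^ateaux smooth;
\item each point of its unit sphere is strongly exposed by its supporting
functional, and so it is ALUR and rotund;
\item its dual norm is Fr\'echet smooth whenever $X$ is reflexive;
\item it is not WLUR, and so it is not LUR.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (i) and (ii) follow from Propositions~\ref{prop: generic}
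and~\ref{prop: pole} and the symmetry of $D$. If $X$ is reflexive, every
functional in the dual unit sphere supports $D$ at some point, so (iii)
follows from (ii) and \v Smulyan's criterion.

For (iv), recall that $|e|=|y_n|=1$. By \eqref{eq: inclusions} and
Lemma~\ref{l: functionals}(ii),
\[
2\geq|e+y_n|\geq\frac{g_n(e+y_n)}{1+\frac2n}=\frac2{1+\frac2n}
\longrightarrow2.
\]
Thus $2|e|^2+2|y_n|^2-|e+y_n|^2\to0$. However, $e^*(y_n)=0$ and $e^*(e)=1$, so
$\{y_n\}_n$ does not converge weakly to $e$.
\end{proof}

\section{Consequences in nonseparable Banach spaces}\label{sec: nonseparable}

In \cite[Corollary~4.1]{DS}, Theorem~\ref{th: A} is extended to spaces that
have an LUR G\^ateaux smooth norm and contain a complemented
infinite-dimensional separable subspace. The construction above makes the
second assumption unnecessary.

\begin{corollary}\label{cor: nonseparable}
Let $X$ be a Banach space with an equivalent norm which is both LUR and
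G\^ateaux smooth. Then $X$ has an equivalent norm with properties
{\rm(i)--(iv)} of Theorem~\ref{th: main}.
\end{corollary}

\begin{proof}
Apart from Theorem~\ref{th: classical}, separability was used only in
Lemma~\ref{l: functionals}, to find a weak$^*$ null sequence
$\{f_n\}_n\subset S_{H^*}$ of norm-attaining functionals. By the
Josefson--Nissenzweig theorem \cite[Chapter~XII]{Di}, the dual unit sphere of
any infinite-dimensional Banach space contains a weak$^*$ null sequence. By
the Bishop--Phelps theorem \cite[Section~I.3]{DGZ}, the norm-attaining
functionals are norm dense in that sphere. Moving the $n$-th term of such a
sequence in $S_{H^*}$ by less than $1/n$, we obtain the required functionals
$f_n$. The rest of Section~\ref{sec: main} applies unchanged.
\end{proof}

In particular, Corollary~\ref{cor: nonseparable} covers the examples in
\cite[Section~4]{DS}: the weakly countably determined spaces, which include
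all reflexive spaces, and the spaces $C([0,\alpha])$ with $\alpha$ an
uncountable ordinal.

\begin{thebibliography}{99}

\bibitem{BF} J.M.~Borwein and M.~Fabian, \emph{On convex functions having
points of Gateaux differentiability which are not points of Fr\'echet
differentiability}, Canad. J. Math. \textbf{45} (1993), 1121--1134.

\bibitem{DPS} C.A.~De~Bernardi, A.~Preti, and J.~Somaglia, \emph{A note on
smooth rotund norms which are not midpoint locally uniformly rotund},
J. Math. Anal. Appl. \textbf{550} (2025), Article 129544.

\bibitem{DS} C.A.~De~Bernardi and J.~Somaglia, \emph{Rotund G\^ateaux smooth
norms which are not locally uniformly rotund}, Proc. Amer. Math. Soc.
\textbf{152} (2024); arXiv:2303.01833.

\bibitem{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and
Renormings in Banach Spaces}, Pitman Monographs and Surveys in Pure and
Applied Mathematics 64, Longman, Harlow, 1993.

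\bibitem{Di} J.~Diestel, \emph{Sequences and Series in Banach Spaces},
Graduate Texts in Mathematics 92, Springer, New York, 1984.

\bibitem{DK} S.~Draga and T.~Kania, \emph{Weakly LUR norms and the Schur
property}, arXiv:2609.07935.

\bibitem{FHHMZ} M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos, and
V.~Zizler, \emph{Banach Space Theory. The Basis for Linear and Nonlinear
Analysis}, CMS Books in Mathematics, Springer, New York, 2011.

\bibitem{GMZ} A.J.~Guirao, V.~Montesinos, and V.~Zizler, \emph{Renormings in
Banach Spaces. A Toolbox}, Birkh\"auser, Cham, 2022.

\bibitem{HQ} P.~H\'ajek and A.~Quilis, \emph{Counterexamples in rotundity of
norms in Banach spaces}, arXiv:2302.11041.

\bibitem{Q} A.~Quilis, \emph{Renormings preserving local geometry at countably
many points in spheres of Banach spaces and applications}, arXiv:2211.12332.

\bibitem{Tro} S.~Troyanski, \emph{On a property of the norm which is close to
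local uniform rotundity}, Math. Ann. \textbf{271} (1985), 305--313.

\end{thebibliography}

\end{document}
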